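# An elementary proof of the Handel–Mosher subgroup decomposition theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the subgroup decomposition theorem of Handel and Mosher for $\mathrm{Out}(F_n)$, in its full relative form. The proof uses Stallings folds, Whitehead graphs and stationary measures. It uses no train tracks, $\mathbb R$-trees or currents, and no hyperbolicity of splitting or factor complexes.

## 1. Introduction

Let $F$ be free of rank $n$. A *free factor system* is a set of conjugacy classes $\{[A_1],\dots,[A_k]\}$ with $F=A_1*\dots*A_k*A'$ and all $A_i\neq1$. Inclusion up to conjugacy gives a partial order $\sqsubset$. A proper extension $\mathcal F\sqsubset\mathcal F'$ is *multi-edge* if it cannot be realized by two core subgraphs of a marked graph that differ by one edge. The group $\mathrm{IA}_n(\mathbb Z/3)$ is the kernel of $\mathrm{Out}(F)\to \mathrm{GL}_n(\mathbb Z/3)$.

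**Theorem 1.** *Let $H\le \mathrm{IA}_n(\mathbb Z/3)$ preserve a multi-edge extension $\mathcal F\sqsubset\mathcal F'$. Suppose that $H$ preserves no free factor system strictly between $\mathcal F$ and $\mathcal F'$. Then $H$ contains an element no nonzero power of which preserves such a system.*

We deduce this from two statements. Call a free factor system *intermediate* if it lies strictly between $\mathcal F$ and $\{[F]\}$. An element of the stabilizer $\mathrm{Out}(F,\mathcal F)$ of $\mathcal F$ is *fully irreducible* if no nonzero power of it preserves an intermediate system.

**Theorem 2.** *Let $\mathcal F\sqsubset\{[F]\}$ be multi-edge. If $H\le\mathrm{Out}(F,\mathcal F)$ has no finite orbit of intermediate systems, then $H$ contains a fully irreducible element.*

**Proposition 3.** *If a nonzero power of $\phi\in\mathrm{IA}_n(\mathbb Z/3)$ fixes the conjugacy class of a free factor, then so does $\phi$.*

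### Previous proofs

Handel and Mosher announced Theorem 1 for finitely generated $H$ as Theorem C of [HM13], and proved it in the memoir [HM20]. They use completely split train tracks, geometric models, a relative Kolchin theorem and weak attraction theory.

Horbez [Ho] gave a short proof of Theorem 2 for $\mathcal F=\emptyset$. Guirardel and Horbez [GH22] proved Theorem 2 in general, without finite generation, together with a version for free products. Theirs is the simplest earlier proof known to me. It rests on:

- the compactification of relative outer space;
- hyperbolicity of the relative factor graph and the description of its boundary by arational trees;
- the unique duality theorem of [GH19], proved with a version of the Rips machine;
- work of Guirardel and Levitt on stabilizers of arational trees.

Proposition 3 is [HM20, Theorem II.3.1]. Guerch [Gu] reproved it in 2026 using relative train tracks and JSJ decompositions.

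### What is new

The statements are known. The contribution is a proof that needs none of this machinery.

We compactify the set of one-edge free splittings by recording which pairs of clopen sets they separate. Whitehead's cut vertex argument shows that a limit lamination either determines finitely many free factor systems or can be unfolded forever. Unfolding produces a long edge that every filling sublamination must cross, and this replaces unique duality. A nesting argument replaces hyperbolicity. Proposition 3 is proved by linear algebra in the group ring.

We use Bass–Serre theory, Stallings folds and bounded cancellation freely. The other quoted results are labelled (Q1)–(Q5) and stated where needed. The last is used only when $H$ is not finitely generated.

Several ideas are borrowed. The use of stationary measures follows [KM, Ho]. The cut vertex argument follows [St99], and unfolding is related to the inductions of [CH, CHR, GH19]. Lemma 4 uses the corner counting of [Kr]. Lemma 9 is a form of the Kobayashi–Luo argument. Lemma 11 is an analogue of the index bound of [CH] and uses the unfolding principle of [BF]. Studying automorphisms through asymptotic leaves is familiar from [DDMP].

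## 2. Trees, lines and cuts

In Sections 2–7, $\mathcal F\sqsubset\{[F]\}$ is multi-edge. *Peripheral* means conjugate into a member of $\mathcal F$. *Translate* and *orbit* refer to $F$ unless stated otherwise.

### Trees

A *splitting* is a nontrivial minimal simplicial $F$-tree, without inversions and with trivial edge stabilizers, in which $\mathcal F$ is elliptic. Vertices of valence two are allowed. Its *volume* is the number of edge orbits, and $|c|_S$ denotes translation length in $S$.

Vertices of valence at least three are *natural*. They divide the tree into *natural edges*, of which there are fewer than $3n$ orbits.

A *Grushko tree* is a splitting in which only peripheral elements are elliptic. Its vertices $v$ with stabilizer $F_v\ne1$ are called *peripheral*. Any splitting can be refined to a Grushko tree: replace each vertex with nonperipheral stabilizer by a Grushko tree of that stabilizer, and reattach the edges equivariantly at arbitrary vertices. Fix a Grushko tree $T$.

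Let $\mathcal Q$ be the countable set of one-edge splittings. The multi-edge hypothesis says that none of them is Grushko. So the vertex groups of each $Q\in\mathcal Q$ form an intermediate system and contain nonperipheral elements. Such elements are called *simple*. Conversely, every intermediate system is elliptic in some $Q\in\mathcal Q$.

### Lines

Let $\partial$ be the quotient of $\partial F$ in which the boundary of each maximal peripheral subgroup is collapsed to a point. It is compact and metrizable. In any Grushko tree it consists of the peripheral vertices and the ends; see [GH19, §2].

The *shadow* $U(e)$ of an oriented edge is the set of points of $\partial$ towards which $e$ points. Shadows are clopen and generate the topology. The shadows along a ray form a neighbourhood basis of its end.

A *line* is an unordered pair of distinct points of $\partial$. We view it as a finite, half-infinite or bi-infinite geodesic in any Grushko tree. For disjoint nonempty clopen sets $U,V$, the *box* $U\times V$ is the set of lines joining them. Boxes form a countable basis of compact open sets.

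A *lamination* is a nonempty closed invariant set of lines, called its *leaves*. The lines through a given edge form a box, so every sequence of lines subconverges after translation. Hence every lamination contains a minimal one, and laminations form a compact metrizable space in the Chabauty topology.

Moving middle edges to a fixed edge gives the following overlap principle.

**(O)** If segments $\sigma_i$ of a Grushko tree have lengths tending to infinity, then, after translating them and passing to a subsequence, all sequences of lines $\ell_i\supset\sigma_i$ converge to the same line.

Arguing by contradiction, we obtain three consequences.

- **(O1)** Leaves of two disjoint laminations have overlaps of bounded length.
- **(O2)** In a minimal lamination, every sufficiently long leaf segment contains a translate of a given leaf segment.
- **(O3)** Let $C$ be a nonempty open subset of a minimal lamination. The leaves through any sufficiently long leaf segment lie in a single translate of $C$.

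An automorphism $\Phi$ preserving $\mathcal F$ is realized by a quasi-isometry $f$ of $T$ with $f(\gamma p)=\Phi(\gamma)f(p)$. *Bounded cancellation* provides a constant $K$ with the following property. If a line $\ell$ contains $[p,q]$, then $f([p,q])$ lies within $K$ of $[f(p),f(q)]$, and $\Phi\ell$ contains the latter segment apart from at most $K$ edges at each end.

**(Q1)** [BFH, §2.6] Chains of free factor systems have bounded length. Every set of lines is carried by a unique smallest system containing $\mathcal F$, called its *support*.

Here a system carries a line if both endpoints lie in the boundary of one conjugate of one of its members. By the chain bound, every set of lines has the same support as some finite subset.

A set of lines *fills* if its support is $\{[F]\}$. For an invariant set, this means that it crosses every edge of every splitting. A nonempty set that does not fill has intermediate support.

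### Cuts

A *cut* is a partition of $\partial$ into two nonempty clopen *sides*. We name a cut by either side. Each edge of a splitting defines a cut. A line *crosses* a cut if it has an endpoint on each side. Two cuts have four *corners*, the intersections of their sides, and are *nested* if some corner is empty.

**(Q2)** (Dunwoody's tree construction [DD, II.1].) A nonempty invariant family of pairwise nested cuts with finitely many orbits is the family of cuts of the natural edges of a splitting.

In particular, every invariant nested family has fewer than $3n$ orbits.

Given a cut and a Grushko tree, call an oriented edge *mixed* if its shadow meets both sides. There is no infinite reduced path of mixed edges. Following mixed edges without backtracking for as long as possible, we find:

**(C)** There is a vertex $v$ at which either no outgoing edge is mixed, or exactly one outgoing edge $e$ is mixed and its reverse is also mixed.

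**Lemma 4.** *If a lamination $L$ fills, then every cut is crossed by a leaf.*

*Proof.* Regard cuts as partitions of $\partial F$. Let $\mathcal W$ be a family of clopen partitions of $\partial F$, and let $n_{\mathcal W}(P)$ count its members that are not nested with $P$. If $P,P'$ are not nested, then
$$\sum_{\text{corners }Z}n_{\mathcal W}(Z)\le 2n_{\mathcal W}(P)+2n_{\mathcal W}(P').\tag{1}$$
Indeed, a partition nested with one of $P,P'$ has a side missing two corners. A partition nested with both has a side inside one corner. If the counts are finite and $P\in\mathcal W$, the inequality is strict, since $P$ contributes only to the right side.

Suppose there are uncrossed cuts. Let $\mathcal W_0$ consist of the edges of a Cayley tree. The edges not nested with $P$ form a finite subtree, and $P$ is a union of shadows of edges leaving this subtree. If there are no such edges, the subtree is replaced by a single vertex.

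So the uncrossed cuts minimizing $n_{\mathcal W_0}$ form a family $\mathcal W_1$ with finitely many orbits. Cuts with disjoint subtrees are nested, so $n_{\mathcal W_1}$ takes finite values.

Choose $P\in\mathcal W_1$ minimizing $n_{\mathcal W_1}$. Suppose that a translate $P'$ is not nested with $P$. The corners are uncrossed, so (1) for $\mathcal W_0$ puts them in $\mathcal W_1$. The strict form of (1) for $\mathcal W_1$ then contradicts the choice of $P$.

By (Q2), the orbit of $P$ therefore defines a splitting that $L$ does not cross, a contradiction. ∎

## 3. Solid laminations

Let $v$ be a vertex of a Grushko tree. The *Whitehead graph* $W_v$ of a lamination $L$ has the edges leaving $v$ as its vertices. Two are adjacent if some leaf contains both.

Call $L$ *pinched* if $W_v$ has a finite component for some peripheral vertex of some Grushko tree. Call $L$ *solid* if it fills and is not pinched. A lamination containing a solid one is solid.

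**Lemma 5.** *To each lamination that is not solid one can assign, $\mathrm{Out}(F,\mathcal F)$-equivariantly, a nonempty finite set of intermediate systems.*

*Proof.* If $L$ does not fill, take its support. Suppose that $L$ fills and is pinched.

For each peripheral point $v$, let $\mathcal C_v$ consist of the clopen sets $P\not\ni v$ such that every leaf crossing $P$ has $v$ as an endpoint. This family is closed under unions, intersections and differences.

If $v\neq v'$, then nonempty sets $P\in\mathcal C_v$ and $P'\in\mathcal C_{v'}$ are nested. To see this, let $Z$ be the side of $P$ omitting $v'$, and let $Z'$ be the side of $P'$ omitting $v$. Suppose a leaf joins $Z\cap Z'$ to a point $\eta$ outside it, say $\eta\notin Z$. The leaf crosses $P$, so $\eta=v$. It then crosses $P'$, so $\eta=v'$, which is absurd. Lemma 4 gives $Z\cap Z'=\emptyset$.

Hence the *atoms*, meaning the minimal nonempty members of the families $\mathcal C_v$, are pairwise nested. By (Q2) their orbits define finitely many one-edge splittings. We assign to $L$ the vertex group systems of these splittings.

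It remains to show that an atom exists. Let $P$ be the union of the shadows in a finite component of some $W_v$, with $v$ peripheral. Then $P\in\mathcal C_v$. Its $F_v$-translates are disjoint, because $F_v$ is torsion-free and acts freely on the vertices of $W_v$.

If $P$ contains no atom, it contains disjoint nonempty sets $P_1,\dots,P_k\in\mathcal C_v$ for every $k$. Their translates are pairwise nested, and the pairs $(P_i,v)$ lie in distinct orbits. By Lemma 4, a cut has a side in $\mathcal C_w$ for at most two points $w$. So we obtain at least $k/2$ orbits of nested cuts. This contradicts (Q2) for $k\ge 6n$. ∎

## 4. Limits of splittings

A splitting *separates* a box if one of its edges is crossed by every line of the box. This embeds $\mathcal Q$ in $\{0,1\}^{\{\text{boxes}\}}$. Let $X$ be its closure, a compact metrizable $\mathrm{Out}(F,\mathcal F)$-space.

For $x\in X$, let $L(x)$ be the set of lines lying in no box separated by $x$. The set $\{(x,\ell):\ell\in L(x)\}$ is closed. For $Q\in\mathcal Q$, the set $L(Q)$ consists of the lines crossing no edge of $Q$, and it is nonempty. Hence every $L(x)$ is a lamination.

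Call a lamination *thin* if it lies in some $L(x)$.

### Unfolding

Let $L$ fill. An *$L$-map* is an equivariant map of Grushko trees that sends edges to edges and is injective on each leaf.

Such a map factors into folds [St83]. Each fold identifies two distinct edge orbits, because edge stabilizers in the target are trivial. The intermediate trees are unions of leaves, so they are minimal, and the folds are $L$-maps.

Consider an $L$-map $S\to T$. A *turn* is a pair of distinct edges leaving a vertex. It is *illegal* if the two edges have the same image in $T$. Illegal turns occur only at natural vertices, since $L$ fills. An illegal turn is determined up to translation by the orbits of its oriented edges, since $T$ has trivial edge stabilizers. So there are at most $\kappa=\binom{6n}{2}$ orbits of illegal turns.

Let $S^+$ be obtained by folding all illegal turns of $S$ at once. Unless $S\to T$ is an isomorphism, this lowers the volume by at least $1$ and at most $\kappa$.

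**Lemma 6.** *If $L$ is thin and solid, there is an infinite sequence of $L$-maps*
$$\cdots\to T_2\to T_1\to T_0=T,\qquad T_j=T_{j+1}^+,$$
*whose volumes tend to infinity.*

*Proof.* We show that every Grushko tree $S$ is the target of at least one, and only finitely many, folds that are $L$-maps.

*Step 1: describing folds.* A *move* $(v,e,D)$ consists of a vertex $v$ of $S$, an edge $e$ leaving $v$, and a nonempty set $D$ of other edges leaving $v$. We require that $D\cup\{e\}$ omit some edge at $v$ and contain at most one edge of each $F_v$-orbit. Write $U(D)$ for the union of the shadows in $D$. The *box of the move* is
$$U(D)\times\bigl(\partial\setminus(U(D)\cup U(e))\bigr).$$
The move is *admissible* if this box contains no leaf.

Given a move, blow up $v$ equivariantly into a path $v,v',v_1$. Attach $e$ at $v'$, attach $D$ at $v_1$, and leave the other edges at $v$. Collapse the orbit of $e$ to obtain a Grushko tree $S'$. Sending both new edges onto $e$ defines a fold $S'\to S$. The lines containing both new edges form the box of the move. So this fold is an $L$-map exactly when the move is admissible.

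Conversely, suppose $S'\to S$ folds $[u,v_1]$ with $[u,v_2]$. Distinct peripheral vertices are not identified, so we may assume that $v_1$ is not peripheral. The vertices $v_1,v_2$ lie in different orbits. Indeed, an element taking one to the other would be elliptic in $S$, hence peripheral. It would then fix $u$, and so fix an edge of $S$.

Folding the two edges halfway now produces the blow-up above, with $D$ the image of the other edges at $v_1$. So every fold comes from a move.

*Step 2: finiteness.* Put $k=2\,\mathrm{vol}(S)$, so that $|D\cup\{e\}|\le k$ for every move. At a peripheral vertex $v$, all components of $W_v$ are infinite. Choose, equivariantly, a spanning subgraph $W'_v$ with finitely many $F_v$-orbits of edges, all of whose components have more than $k$ vertices. It is locally finite. At other vertices put $W'_v=W_v$.

Call a move a *candidate* if no edge of $W'_v$ joins $D$ to the complement of $D\cup\{e\}$. Admissible moves are candidates. For a candidate at a peripheral vertex, $D\cup\{e\}$ is connected in $W'_v$, since otherwise $D$ would contain a component. Other vertices have finite valence. So there are finitely many orbits of candidates.

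*Step 3: existence.* Let $L\subset L(x)$, and let $Q_i\in\mathcal Q$ converge to $x$. For large $i$, the splitting $Q_i$ separates no box $U(d)\times U(d')$ with $d,d'$ adjacent in some $W'_v$. This holds because these boxes contain leaves and form finitely many orbits.

Apply (C) in $S$ to the cut of an edge of $Q_i$, obtaining a vertex $v$. Let $P$ be a side not containing $v$. Let $D\neq\emptyset$ be the set of edges leaving $v$ whose shadows lie in $P$.

The $F_v$-translates of $P$ are disjoint, since they lie behind different edges at a vertex of $Q_i$ fixed by $F_v$. Therefore $D$, together with the mixed edge if there is one, meets each $F_v$-orbit at most once.

Suppose no edge leaving $v$ is mixed. Then $D$ is a union of components of $W'_v$, so $v$ is not peripheral. Only finitely many splittings arise in this way. None occurs for infinitely many $i$, since $x\notin\mathcal Q$ because $L$ fills.

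So for large $i$ there is a mixed edge $e$, and $(v,e,D)$ is a candidate whose box is separated by $Q_i$. One orbit of candidates occurs infinitely often. Its box is separated by $x$, so it is admissible.

*Step 4.* It follows that there are $L$-maps $S\to T$ of arbitrarily large volume, and finitely many of each volume. Join each $S\neq T$ to $S^+$. This gives an infinite, locally finite rooted tree, and König's lemma provides the sequence. ∎

Let $E_j$ be a longest natural edge of $T_j$. Its length tends to infinity. All leaves crossing $E_j$ contain its image, which is a segment of the same length in $T$. By (O1):

**(U)** Of two disjoint sublaminations of $L$, at most one crosses $E_j$ when $j$ is large. In particular, they cannot both fill.

### Good laminations

Call a lamination *good* if it is minimal, thin and solid.

**Lemma 7.** *Let $M$ be good.*

1. *If $M\subset L(z)$, no other minimal sublamination of $L(z)$ fills.*
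2. *$M$ has no isolated leaf. Every leaf is infinite, and the ends of leaves have trivial stabilizers.*
3. *If $C\subset M$ is open and nonempty, the group generated by $\{\gamma\in F: C\cap\gamma C\ne\emptyset\}$ contains a simple element.*

*Proof.* (1) The lamination $L(z)$ is solid, so (U) applies.

(2) Apply Lemma 6 to $M$. If a leaf is isolated, then $M$ is a single discrete orbit, and finitely many leaves cross each edge. The number of orbits of pairs (leaf, edge of that leaf) in $T_j$ is then finite and independent of $j$. It is also at least $\mathrm{vol}(T_j)$, a contradiction.

The orbit of a finite line or of an axis is closed and discrete, so neither can be a leaf. If $\gamma\neq1$ fixed an end of a leaf, its axis would be a limit of leaves.

(3) By (O3), for large $j$ all leaves crossing some translate $E$ of $E_j$ lie in $C$. Collapse everything outside the orbit of $E$ to obtain $Q\in\mathcal Q$. By (O2), some leaf crosses consecutive edges $\alpha E,E,\beta E$ of $Q$. Both $\alpha$ and $\beta$ belong to the given generating set.

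Suppose that for some $\gamma\in\{\alpha,\beta\}$ the edges $E$ and $\gamma E$ are coherently oriented. Then $F=A*\langle\gamma\rangle$ for a vertex group $A$ of $Q$, so $\gamma$ is simple.

Otherwise $\alpha$ and $\beta$ are nontrivial and fix opposite endpoints of $E$. If either is nonperipheral, it is simple. If both are peripheral, refine $Q$ to a Grushko tree in which $E$ joins their fixed vertices. The axis of $\alpha\beta$ consists of translates of $E$. There is another edge orbit, because $Q$ is not Grushko. So $\alpha\beta$ is simple. ∎

Call a point $x\in X$ *good* if $L(x)$ has a unique minimal sublamination $M(x)$ and this sublamination is good.

### Stationary measures

Through Section 7, assume that $H$ has no finite orbit of intermediate systems. This assumption passes to finite index subgroups.

Let $\mu$ be a probability measure whose support generates $H$ as a group. A probability measure $\nu$ on $X$ is *stationary* if $\nu=\sum_h\mu(h)h_*\nu$. By Cesàro averaging, every nonempty compact set mapped into itself by $\operatorname{supp}\mu$ carries a stationary measure.

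We use the following maximum principle. Let $\pi$ be an equivariant map, with measurable fibres, from an invariant subset of $X$ to an $H$-set without finite orbits. Then every fibre has $\nu$-measure zero. Otherwise the fibres of maximal measure would form a nonempty finite set. By stationarity this set would be invariant under $(\operatorname{supp}\mu)^{-1}$, and hence under $H$.

**Lemma 8.** *Every stationary measure is concentrated on good points.*

*Proof.* By the maximum principle, it suffices to assign equivariantly a nonempty finite set of intermediate systems to each point $x$ that is not good.

If $L(x)$ is not solid, apply Lemma 5 to it. If $L(x)$ is solid and has a unique minimal sublamination, apply Lemma 5 to that sublamination.

In the remaining case $L(x)$ is solid and has at least two minimal sublaminations. Consider the systems containing $\mathcal F$ that carry all but at most one of these. Assign to $x$ the minimal such systems. They all differ from $\mathcal F$.

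Choose minimal sublaminations $M_1,\dots,M_k$ whose union has the same support as the union of all of them. Omitting one outside this list does not change the support. So the assigned set is finite.

We must also show that some proper system carries all but one. This is clear unless $M_1\cup\dots\cup M_k$ fills. In that case apply Lemma 6 to $L(x)$. Some $M_i$ crosses $E_j$ for infinitely many $j$. By (U), any finite family of other minimal sublaminations misses one of these edges. So the union of all the others does not fill.

Finally we check measurability. The map $x\mapsto L(x)$ is Borel, and minimality is a Borel condition. Solidity and the assignment of Lemma 5 are Borel, since there are countably many trees, cuts and systems. The condition that $L(x)$ contain one, or two distinct, minimal laminations with a given Borel property is analytic. Our fibres are countable Boolean combinations of such conditions, so they are measurable. ∎

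## 5. A criterion for full irreducibility

Borrowing a word from the theory of trees, call a good lamination $M$ *arational* if it is the only minimal sublamination of every $L(z)$ that contains it.

For $Q_i\in\mathcal Q$, write $Q_i\to M$ if $M\subset L(z)$ for every accumulation point $z$ of the sequence.

Join two members of $\mathcal Q$ by an edge if they have a common refinement or a common nonperipheral elliptic element. This graph is connected. Indeed, any two Grushko trees are related by collapses, subdivisions and folds, and trees related by a fold have a common refinement.

If $Q,Q'$ are adjacent, then some nonperipheral $c$ satisfies
$$|c|_Q=0,\qquad |c|_{Q'}\le2.\tag{2}$$
To see this in the case of a common refinement, take a nonperipheral vertex group of $Q$. It is either elliptic in $Q'$ or inherits a one-edge splitting from it. In the latter case it contains an element of translation length $1$ or $2$.

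**Lemma 9.** *Let $M$ be arational and $Q_i\to M$. Let $c_i$ be nonperipheral and elliptic in $Q_i$.*

1. *The number of translates of the axis of $c_i$ in any given box meeting $M$ tends to infinity. In particular $|c_i|_T\to\infty$.*
2. *If $Q_i'\in\mathcal Q$ and $|c_i|_{Q_i'}$ is bounded, then $Q'_i\to M$.*

*Proof.* Pass to any subsequence along which $Q_i$ converges to some $z$ and the orbits of the axes converge to a lamination. That lamination lies in $L(z)$, so it contains $M$. A box meeting $M$ contains infinitely many leaves, by Lemma 7(2). This proves the first assertion.

At most $|c|_S$ translates of the axis of $c$ cross a given edge of a splitting $S$. Hence $|c_i|_T\to\infty$. For the same reason, in (2), a box meeting $M$ is separated by $Q_i'$ for only finitely many $i$. ∎

Two consequences follow. If $Q_i\to M$, then by equation (2) any sequence of neighbours of the $Q_i$ also tends to $M$. And if $g_iQ\to M$ for one $Q\in\mathcal Q$, then this holds for every $Q$; we then write $g_i\to M$.

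**Proposition 10.** *Let $M$ be arational and $g_i\to M$. Suppose a box $B$ meets $M$, and that the lines of $B$ share a segment in $g_i^{-1}T$ whose length tends to infinity. Then $g_i$ is fully irreducible for large $i$.*

*Proof.* Shrink $B$ so that it still meets $M$ and is separated by some $Q_*\in\mathcal Q$. Let $N$ be the set of $Q\in\mathcal Q$ having a nonperipheral elliptic element whose axis lies in $B$. Then $Q_*\notin N$. By Lemma 9, every sequence tending to $M$ eventually lies in $N$. Fix $Q_0\in N$.

Let $Q_i\in N$ be arbitrary. By the hypothesis on $B$, the laminations $L(g_iQ_0)$ and $L(g_iQ_i)$ have leaves whose overlap in $T$ tends to infinity. By (O), every accumulation point $(z_0,z)$ of $(g_iQ_0,g_iQ_i)$ satisfies $L(z_0)\cap L(z)\neq\emptyset$. This intersection contains $M$, the only minimal sublamination of $L(z_0)$.

So $g_iQ_i\to M$, and the same holds for any sequence of neighbours. Since the $Q_i$ were arbitrary, for large $i$ the element $g=g_i$ has the property that the $1$-neighbourhood of $gN$ lies in $N$.

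By induction, the $k$-neighbourhood of $g^kN$ lies in $N$. Thus
$$d(Q_*,g^kQ_0)>k\qquad\text{for all }k\ge 0.$$
Suppose $g^p$ preserved an intermediate system, with $p>0$. This system is elliptic in some $Q$, so every $g^{pk}Q$ is within distance $1$ of $Q$. As the graph is connected, this contradicts the inequality. ∎

## 6. Proof of Theorem 2 when no good lamination has a finite orbit

Let $\mu$ be symmetric with support $H$.

**Claim.** *For every stationary $\nu$, the lamination $M(x)$ is arational for $\nu$-almost every $x$.*

Let $R$ be the set of pairs $(x,y)\in X^2$ such that some $L(z)$ meets both $L(x)$ and $L(y)$. It is invariant, and closed by compactness. The function
$$u(y)=\nu\{x:(x,y)\in R\}$$
is therefore upper semicontinuous and satisfies $u(y)=\sum_h\mu(h)u(h^{-1}y)$. It attains its maximum on a compact $H$-invariant set. By Lemma 8, this set contains a good point $y$.

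If $x$ is good and $(x,y)\in R$, then $M(x)=M(y)$ by Lemma 7(1). The maximum principle, applied to $x\mapsto M(x)$, gives $u(y)=0$. So $u$ vanishes identically.

Now suppose that $x$ is good and $M(x)$ is not arational. Then some $L(z)\supset M(x)$ has another minimal sublamination. By Lemma 7(1) this sublamination does not fill, so it lies in $L(Q)$ for some $Q\in\mathcal Q$. Hence $(x,Q)\in R$. Since $\mathcal Q$ is countable and $u(Q)=0$, the claim follows.

**Choosing a sequence.** Let $Q\in\mathcal Q$ be a collapse of $T$, and let $w_i$ have law $\mu^{*i}$. Take a weak limit of Cesàro averages of the laws of $(w_iQ,w_i^{-1}Q)$. Both of its marginals are stationary, and it is supported on the closure of $\{(hQ,h^{-1}Q):h\in H\}$.

By the claim, there are $g_i\in H$ and arational laminations $M,M'$ with $g_i\to M$ and $g_i^{-1}\to M'$. Replacing $g_i$ by $hg_i$ changes $M$ to $hM$ and leaves $M'$ unchanged. So we may assume $M\ne M'$.

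**Finding a box.** Pass to a subsequence along which $g_i^{-1}Q$ converges to some $y$. Then $M\not\subset L(y)$, so $y$ separates a box $B_0$ meeting $M$. For large $i$, all lines of $B_0$ therefore contain a common edge $e_i$ of $g_i^{-1}T$.

By Lemma 7(3), some simple element $c$ is a product of elements $\gamma$ for which $B_0\cap\gamma B_0$ meets $M$. By Lemma 9,
$$|c|_{g_i^{-1}T}=|g_ic|_T\to\infty.$$
So for one of these elements $\gamma$, the distance from $e_i$ to $\gamma e_i$ tends to infinity along a subsequence.

Choose a box $B\subset B_0\cap\gamma B_0$ meeting $M$. Its lines contain both $e_i$ and $\gamma e_i$. Proposition 10 now gives a fully irreducible element of $H$. ∎

## 7. Proof of Theorem 2 when a good lamination has a finite orbit

After passing to a finite index subgroup, $H$ preserves a good lamination $M$. In this section, leaves are leaves of $M$.

For an end $\xi$, let $Y_\xi$ be the set of points joined to $\xi$ by a leaf. Call $\xi$ *special* if $Y_\xi$ has at least two points or contains a peripheral point.

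**Lemma 11.** *Special ends exist and form finitely many orbits. For each of them, $Y_\xi$ is compact.*

*Proof.* **Existence.** We may assume that all leaves are bi-infinite. By Lemma 7(2), there are pairs of distinct leaves with arbitrarily long overlaps. Move an extreme edge of each overlap to a fixed edge and pass to a limit. The limits are bi-infinite, so the leaves stabilize on every ball about that edge. We obtain two distinct leaves sharing a ray.

For the other assertions, apply Lemma 6 to $M$.

**Anchored rays.** Call a ray of $T$ *anchored* if it lies in a leaf whose corresponding subray in every $T_j$ starts at a natural vertex. We claim that there are at most $6n$ rays such that every anchored ray contains a translate of one of them.

Label the orbits of oriented natural edges of each $T_j$ by distinct numbers at most $6n$. Fix a nonprincipal ultrafilter on the indices $j$. Call a label *short* if its length is bounded along the ultrafilter, and *long* otherwise. For almost all $j$, the short natural edges comprise at most $d$ edge orbits, for some constant $d$.

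Choose $j_0$ with $\mathrm{vol}(T_{j_0})>d$. By (O2), some initial segment of a given anchored ray crosses every edge orbit of $T_{j_0}$. It then crosses more than $d$ edge orbits of every later $T_j$. So, for almost all $j$, the ray enters a natural edge with a fixed long label at a fixed position.

If two rays give the same label, their subrays from these positions have arbitrarily long initial segments that are translates. Since edge stabilizers are trivial, the subrays themselves are translates. This proves the claim.

**Forks.** A *fork* is a pair of distinct bi-infinite leaves $\ell,\ell'$ with a common end $\xi$. In $T_j$ they merge at a vertex. The two edges $a,a'$ by which they arrive form the *turn of the fork*. If this turn is legal for every $j$, then the common ray in $T$ is anchored.

Suppose the turn is illegal in $T_j$. We claim that it is illegal in all later trees, and that the turn alone determines $\xi$.

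Let $b$ be the first common edge in $T_j$. Since $T_j=T_{j+1}^+$, the edges of $T_{j+1}$ over any given edge of $T_j$ form a subtree. This subtree is a component of the union of the edges over an edge of $T$. As $a$ and $a'$ have the same image in $T$, their subtrees $Z,Z'$ are disjoint.

Let $\tilde b\subset\ell$ and $\tilde b'\subset\ell'$ be the edges over $b$. They start in $Z$ and $Z'$ respectively. The geodesic between their initial vertices runs along $\ell$ to the merge point and back along $\ell'$. It stays in the subtree over $b$, so it consists of just $\tilde b$ and $\tilde b'$.

Thus the turn of the fork in $T_{j+1}$ is the bridge from $Z$ to $Z'$. It is illegal, it is determined by $\{a,a'\}$, and it maps onto $b$. Repeating the argument determines every edge of the common ray. This proves the claim.

It follows that the ends of forks that eventually become illegal form at most $\kappa$ orbits. Every other special end is the end of an anchored ray, because a half-infinite leaf is anchored. This proves finiteness.

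**Compactness.** The set $Y_\xi$ is closed in $\partial\setminus\{\xi\}$. Since $\xi$ has trivial stabilizer, the first claim shows that all anchored rays ending at $\xi$ contain a common edge $e$.

If $Y_\xi$ accumulated at $\xi$, there would be $\kappa+2$ leaves ending at $\xi$ and avoiding $e$. They would all be bi-infinite, and all their forks would be illegal in some $T_j$. These forks have at least $\kappa+1$ distinct turns, so some $\gamma\neq1$ takes one turn to another. Each turn determines $\xi$, so $\gamma\xi=\xi$, a contradiction. ∎

Fix a special end $\xi$. After passing to a further finite index subgroup, each element of $H$ has a unique representative in $\mathrm{Aut}(F)$ fixing $\xi$. These representatives form a group $\widetilde H\cong H$. We use the following facts about fixed subgroups.

**(Q3)** For $\Phi\in\mathrm{Aut}(F)$, the subgroup $\operatorname{Fix}\Phi$ is finitely generated (Gersten; see [Co]). A fixed point of $\Phi$ in $\partial F\setminus\partial\operatorname{Fix}\Phi$ is attracting for $\Phi$ or for $\Phi^{-1}$ [GJLL, Proposition 1.1]. Attracting means that the iterates converge to the point uniformly on a neighbourhood. A finite intersection of finitely generated subgroups is finitely generated, and its boundary is the intersection of their boundaries (Howson; see the pullback construction of [St83]).

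**(Q5)** Chains of fixed subgroups of sets of automorphisms of $F$ have bounded length [MV].

**Lemma 12.** *The end $\xi$ is attracting for some $\Phi\in\widetilde H$.*

*Proof.* Suppose not. The subgroup $J=\operatorname{Fix}\widetilde H$ is the intersection of finitely many subgroups $\operatorname{Fix}\Phi$. This is immediate if $H$ is finitely generated, and follows from (Q5) otherwise. By (Q3), $J$ is finitely generated and $\xi\in\partial J$.

Let $T_J\subset T$ be a $J$-invariant subtree with finite quotient. It contains a ray to $\xi$, and all its ends lie in $\partial J$. Each edge of $T$ lies in only finitely many translates of $T_J$. So the sets of lines contained in these translates form a locally finite family of closed sets.

Applying (O) along the ray to $\xi$ shows that one of these sets contains a leaf. By minimality they cover $M$. Hence some nonempty open set $C\subset M$ consists of leaves lying in $T_J$.

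Suppose $C\cap\gamma C\neq\emptyset$. Then there is an end $\zeta$ of a leaf such that both $\zeta$ and $\gamma\zeta$ lie in $\partial J$. For every $\Phi\in\widetilde H$ we get $\Phi(\gamma)\zeta=\gamma\zeta$, so $\Phi(\gamma)=\gamma$.

By Lemma 7(3), $J$ contains a simple element. The support of its axis is an $H$-invariant intermediate system, a contradiction. ∎

**Lemma 13.** *There are a power $\Psi$ of this $\Phi$ and a number $m_0\geq 1$ with the following property. For each leaf segment $\sigma\subset T$ of length $m\ge m_0$, the $\Psi$-images of all lines through $\sigma$ share a leaf segment of length $2m$.*

*Proof.* By Lemma 11, there is a ray $e_1e_2\cdots$ to $\xi$ with $U(e_1)\cap Y_\xi=\emptyset$. Put $\rho_i=e_1\cdots e_i$, and let $C_i$ be the compact set of leaves containing $\rho_i$. Such a leaf has a front endpoint in $U(e_i)$ and a rear endpoint outside $U(e_1)$.

The sets $C_i$ decrease to the set of leaves ending at $\xi$, and $\Phi Y_\xi=Y_\xi$. So for some $a$, the map $\Phi$ keeps the rear endpoints of all leaves in $C_a$ outside $U(e_1)$. Choose $b$ such that the sets $\Phi^kU(e_b)$, for $k\ge0$, stay in $U(e_a)$ and shrink to $\xi$. By induction, $\Phi^kC_b\subset C_a$ for all $k\ge0$. Hence
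$$\text{for each } j,\quad \Phi^kC_b\subset C_j\ \text{ for large }k.\tag{3}$$

By (O2), there is $r$ such that every leaf segment of length $r$ contains a translate of $\rho_b$.

For large $j$, distinct translates of $\rho_j$ lying coherently oriented in a line start more than $6r$ apart. Otherwise one of the finitely many elements taking $e_1$ to one of $e_2,\dots,e_{6r+1}$ would shift arbitrarily long initial segments along the ray. It would then fix $\xi$. Fix such a $j$, and use (3) to choose $\Psi=\Phi^k$ with $\Psi C_b\subset C_j$.

Let $f$ realize $\Psi$. Let $\sigma=[p,q]$ be a segment of length $m$ in a leaf $\ell$. It contains $\lfloor m/r\rfloor$ distinct translates $\gamma\rho_b$. So $\Psi\ell$ contains the distinct translates $\Psi(\gamma)\rho_j$. These start within bounded distance of $[f(p),f(q)]$, and at least half of them are coherently oriented. Therefore
$$d(f(p),f(q))\ge 6r\cdot\frac{m}{2r}-O(1)=3m-O(1),$$
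with constants independent of $\sigma$. Bounded cancellation finishes the proof. ∎

Let $\psi\in H$ be the class of $\Psi$.

**The lamination $M$ is arational.** For a line $\ell$, let $o(\ell)\in[0,\infty]$ be the supremum of the lengths of its overlaps with leaves in $T$. This function is $F$-invariant and lower semicontinuous, and it is infinite on $M$.

By bounded cancellation, each $h\in H$ satisfies $o(h\ell)\ge o(\ell)/K_h-K_h$ for some constant $K_h$. Put
$$H^+=\{h\in H: o(h\ell)\ge o(\ell)\text{ whenever }o(\ell)\ge m_0\}.$$
By Lemma 13, $H^+$ contains $\psi$. For each $h\in H$, it also contains $h\psi^k$ for large $k$. So $H^+$ generates $H$ as a group.

For $m\ge m_0$, consider
$$Z_m=\{z\in X: M\subset L(z),\text{ and } o(\ell)\le m\text{ for some }\ell\in L(z)\}.$$
This set is compact, and the inverses of the elements of $H^+$ map it into itself. It contains no good point, because the lines of $L(z)$ with $o\le m$ form a lamination disjoint from $M$. Lemma 8, applied to a measure with support $(H^+)^{-1}$, shows that $Z_m$ is empty.

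By (O1), the function $o$ is bounded on every minimal lamination other than $M$. So $M$ is arational.

**Conclusion.** Let $B$ be the box of lines through a leaf segment of length $m_0$. By Lemma 13, the lines of $\Psi^iB$ share a leaf segment of length $2^im_0$ in $T$.

Since $M$ is thin, some sequence in $\mathcal Q$ tends to $M$. By Lemma 9, there is $Q\in\mathcal Q$ such that $L(Q)$ meets $B$. By (O), $L(z)$ meets $M$, and hence contains it, for every accumulation point $z$ of $\psi^iQ$. Thus $\psi^i\to M$.

Proposition 10 shows that a power of $\psi$ is fully irreducible. Together with Section 6, this proves Theorem 2. ∎

## 8. The level three subgroup

**(Q4)** For every prime $p$, nonconjugate elements of a free group remain nonconjugate in some finite $p$-group quotient. This is classical; see [Pa, Theorem 3.2].

*Proof of Proposition 3.* Let $\phi^k[A]=[A]$, with $k\ge1$ and $A$ a proper nontrivial free factor. Let $I$ be the augmentation ideal of $\mathbb ZF$, and put
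$$\Lambda_m=\mathbb ZF\big/\bigl(I^m+\operatorname{span}\{ab-ba\}\bigr).$$
The Magnus substitution $x_i\mapsto1+X_i$ identifies $\mathbb ZF/I^m$ with the free associative ring truncated in degree $m$. So $\Lambda_m$ is free abelian on the cyclic words of length less than $m$. Endomorphisms of $F$ act on $\Lambda_m$, and inner automorphisms act trivially.

We have $I^d/I^{d+1}=H_1(F)^{\otimes d}$. So the eigenvalues of $\phi$ on $\Lambda_m\otimes\mathbb C$ are products of its eigenvalues on $H_1(F)$. Since $\phi^{\pm1}\equiv1\pmod 3$ on homology, each ratio of two such products has the form $1+3\alpha$, with $\alpha$ an algebraic integer. If this ratio is a root of unity, all conjugates of $\alpha$ have modulus at most $2/3$, so $\alpha=0$.

The function $t\mapsto t^k$ is therefore injective on the spectrum of $\phi$, and its derivative is nonzero there. By Hermite interpolation, $\phi$ is a polynomial in $\phi^k$ on $\Lambda_m\otimes\mathbb C$. So $\phi$ preserves the span of the image of $A$.

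Let $\Phi$ represent $\phi$, and let $r:F\to A$ be a retraction. It acts as the identity on this span. Thus, for $a\in A$, the elements $\Phi(a)$ and $r\Phi(a)$ have the same image in every $\Lambda_m$.

Let $P$ be a finite $p$-group quotient of $F$. The augmentation ideal of $\mathbb F_pP$ is nilpotent. So for large $m$, the group $\Lambda_m$ maps to the $\mathbb F_p$-vector space on the conjugacy classes of $P$. Hence $\Phi(a)$ and $r\Phi(a)$ are conjugate in $P$. By (Q4), they are conjugate in $F$.

Every element of $\Phi(A)$ is thus conjugate into $A$. Take a free splitting with vertex group system $\{[A]\}$. By Serre's lemma, the finitely generated group $\Phi(A)$ fixes a vertex, so it is conjugate into $A$. Both are free factors of the same rank, so they are conjugate. ∎

*Proof of Theorem 1.* By Proposition 3, $H$ fixes every component of $\mathcal F$ and of $\mathcal F'$. Choose $[G]\in\mathcal F'\setminus\mathcal F$, and let $\mathcal F|G$ be the system induced by $\mathcal F$ on $G$.

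Replacing $[G]$ in $\mathcal F'$ by the components of $\mathcal F|G$ gives an $H$-invariant system. By hypothesis it equals $\mathcal F$. So $[G]$ is the only component of $\mathcal F'$ not in $\mathcal F$, and $\mathcal F|G\sqsubset\{[G]\}$ is multi-edge.

Since $G$ is malnormal, restriction defines a homomorphism $H\to\mathrm{Out}(G,\mathcal F|G)$. The systems strictly between $\mathcal F$ and $\mathcal F'$ correspond equivariantly to the intermediate systems of $(G,\mathcal F|G)$. By Proposition 3, any such system with a finite $H$-orbit would be $H$-invariant, so there is none.

Theorem 2 gives $\phi\in H$ whose restriction to $G$ is fully irreducible. This is the required element. ∎
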